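\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{A Freiheitssatz for Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an incompressible surface in a $3$-manifold with torus boundary, whose boundary consists of one curve algebraically and at least three geometrically. Suppose that $S$ remains incompressible on the side of the tube whenever it is tubed along a single boundary annulus. We show that the fundamental group of the complement of $S$ injects into that of every Dehn filling, except the one along $\partial S$. The same argument strengthens Chen's spectral gap theorem and Freiheitssatz for HNN extensions: for every word of exponent sum one, relative freeness is needed at only two explicit letters.
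\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a compact, connected, oriented $3$-manifold whose boundary is a torus $T$, and let $S\subset M$ be an incompressible surface with boundary slope $\lambda$. For any slope $\mu$, let $M(\mu)$ denote the corresponding Dehn filling. A basic problem is to decide which subgroups of $\pi_1(M)$ carried by $S$ or its complement survive in $\pi_1(M(\mu))$. Cooper and Long \cite{CooperLong}, Agol \cite{Agol}, and Wu \cite{Wu} used hyperbolic geometry to prove survival theorems for surface groups. These apply to slopes that are long, or far from the slopes determined by the surface. They do not reach the case where the distance $\Delta(\mu,\lambda)$ is one.

That case arises whenever $M$ is the exterior of a null-homologous knot, with meridian $\mu$ and longitude $\lambda$. Gabai \cite{Gabai} proved that a minimal genus Seifert surface for a knot in $S^3$ caps off to a minimal genus surface in the zero surgery. He asked whether the same is true of null-homotopic knots in other manifolds. This is part of Ni's conjecture that null-homotopic knots have Property G \cite[Conjecture 1.9]{NiG}, and Ni \cite{NiR} has proved Property R for such knots. A surface of smaller genus in the zero surgery would meet the dual knot once algebraically and at least three times geometrically. One would like to deduce from this that the longitude survives the meridional filling.

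In this paper, we prove an injectivity theorem for such surfaces that holds at every nonzero distance. We do not settle Ni's conjecture. Our theorem has a hypothesis on two boundary annuli which we are unable to verify in general; Corollary \ref{cor:zero} states exactly what is left over.

There is a parallel story in group theory. Klyachko \cite{Klyachko} showed that a torsion-free group $G$ embeds in $(G*\langle t\rangle)/\nc{w}$ when $t$ has exponent sum one in $w$. Chen \cite{Chen} extended this to HNN extensions, as a consequence of a lower bound on the complexity of surfaces bounding powers of $w$. His theorem for general words assumes that every element outside an associated subgroup is relatively free over that subgroup, which forces malnormality. It therefore never applies to the splittings above, since two boundary curves of $S$ are parallel in the complement of $S$. Our argument also removes this assumption from the algebraic theorem.

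\subsection{Statement of the theorem}

Let $S\subset M$ be a compact, oriented, properly embedded surface, possibly disconnected, with no disk components. Assume that $\partial S$ consists of $N\ge3$ parallel essential curves of slope $\lambda$, and that $[\partial S]=\pm\lambda$ in $H_1(T)$. Choose an oriented curve in $T$ that meets each of them once and has intersection number $1$ with $S$. Let $\eps_1,\dots,\eps_N\in\{\pm1\}$ be the signs of its successive intersections, indexed mod $N$. Let $A_j\subset T$ be the annulus between the $j^{\text{th}}$ and $(j+1)^{\text{st}}$ curves.

We call an index $j$ \emph{turning} if $\eps_j\ne\eps_{j+1}$. Define
\begin{equation}\label{eq:s}
s(j)=j-N(\eps_1+\dots+\eps_j),\qquad 1\le j\le N.
\end{equation}
The function $s$ has a unique minimum, at an index $\alpha$, and a unique maximum, at an index $\beta$. We call these the \emph{extreme} indices. Both are turning (Lemma \ref{lem:extreme}).

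Let $M_S$ denote the result of cutting $M$ along $S$. Its boundary contains the annuli $A_j$ and two copies of $S$. If $j$ is turning, both boundary curves of $A_j$ lie on the same copy. In that case, let $S_j\subset\partial M_S$ be the union of $A_j$ with the components of that copy which it meets. A loop in $S_j$ is \emph{coherent} if its algebraic intersection number with the core of $A_j$ is nonzero.

\begin{theorem}\label{thm:main}
Suppose that:
\begin{enumerate}
\item each component of $S$ is $\pi_1$-injective in $M$;
\item for each turning $j$, no coherent loop in $S_j$ is null-homotopic in $M_S$;
\item $S_\alpha$ and $S_\beta$ are $\pi_1$-injective in $M_S$.
\end{enumerate}
Then for every slope $\mu\ne\lambda$, each component of $M_S$ is $\pi_1$-injective in $M(\mu)$. In particular, so is each component of $S$, and the core of the filling solid torus has infinite order in $\pi_1(M(\mu))$.
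\end{theorem}

By the loop theorem, the hypotheses hold if $S$ is incompressible in $M$ and every $S_j$ is incompressible in $M_S$. Thus, they can be checked using embedded disks. We do not assume that $M$ is hyperbolic or irreducible. One consequence is that any closed $\pi_1$-injective surface immersed in $M\smallsetminus S$ remains $\pi_1$-injective in every filling, with the possible exception of $M(\lambda)$.

\begin{example}\label{ex:top}
Every sign sequence of length $N\ge3$ and sum one occurs. Take a connected surface $S$ with $N$ boundary curves, and attach $S\times[-1,1]$ to $T\times[0,1]$ along parallel essential annuli in $T\times\{1\}$, with the prescribed signs. Cap off the boundary component other than $T\times\{0\}$ with any manifold $X$ having incompressible boundary. Then $M_S\cong X$. The two copies of $S$ and the surfaces $S_j$ are $\pi_1$-injective subsurfaces of $\partial X$, so the hypotheses hold.

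On the other hand, (3) cannot be omitted. Let $S$ consist of three parallel copies of a minimal genus Seifert surface for a nontrivial knot in $S^3$, with alternating orientations. Then (1) holds, and (2) holds because the core of each turning annulus separates $S_j$. The conclusion fails for the meridian.
\end{example}

For a minimal counterexample to Gabai's question, the first two hypotheses are automatic. By a \emph{spanning surface} for a null-homologous knot, we mean a connected, oriented, properly embedded surface in its exterior whose boundary consists of longitudes with algebraic sum $\pm1$.

\begin{corollary}\label{cor:zero}
Let $K$ be a null-homologous knot in a rational homology sphere $Y$. Suppose that a generator of $H_2(Y_0(K))$ is represented by a connected surface of genus less than $g(K)$. Among spanning surfaces of genus less than $g(K)$, choose $S$ with the fewest boundary curves and, subject to that, the least genus. Then either $K$ has infinite order in $\pi_1(Y)$, or one of $S_\alpha$, $S_\beta$ compresses in $M_S$ along a curve that is not coherent.
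\end{corollary}

We now state the algebraic theorem. Let $C$ be a subgroup of a group $G$, let $a\in G$, and let $2\le n\le\infty$. Consider relations
\begin{equation}\label{eq:relation}
a^{e_1}c_1\cdots a^{e_k}c_k=1,\qquad k\ge1,\quad e_i=\pm1,\quad c_i\in C,
\end{equation}
in which $c_i\ne1$ whenever $e_i\ne e_{i+1}$, with indices mod $k$. Using the terminology of \cite{Chen}, we call $a$ \emph{$n$-RF} (relatively free) over $C$ if every such relation has at least $n$ exponents of the same sign. We call $a$ \emph{$n$-RTF} (relatively torsion-free) over $C$ if every such relation with all $e_i=1$ has $k\ge n$. For $n=\infty$, this means that no relation of the given type exists.

Let $\theta\colon C\to C'$ be an isomorphism between subgroups of $G$, and let
\[
H=\langle G,t\mid t^{-1}ct=\theta(c)\text{ for }c\in C\rangle.
\]
Consider a word $w=t^{\eps_1}a_1\cdots t^{\eps_N}a_N$, with $a_j\in G$, $\eps_j=\pm1$, $N\ge3$, and $\sum\eps_j=1$. For turning $j$, set $C_j=C$ if $\eps_j=-1$ and $C_j=C'$ if $\eps_j=1$. Admissible surfaces and their degrees are recalled in Section \ref{sec:hnn}.

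\begin{theorem}\label{thm:hnn}
Suppose that $a_j$ is $n$-RTF over $C_j$ for every turning $j$, and $n$-RF over $C_j$ for $j=\alpha,\beta$. Then every boundary-incompressible $w$-admissible surface $Q$ satisfies
\[
-\chi(Q)\ge\Big(1-\frac1n\Big)\deg(Q).
\]
Consequently, $G$ embeds in $H/\nc{w^m}$ whenever $m(1-1/n)\ge1$.
\end{theorem}

For instance, taking $n=2$, we find that $G$ embeds in $H/\nc{w^m}$ for all $m\ge2$, provided that $w$ is cyclically reduced and $a_jC_ja_j^{-1}\cap C_j=1$ for $j=\alpha,\beta$. Chen obtains this conclusion when every letter satisfies such a condition for both associated subgroups. Example \ref{ex:alg} shows that for $n=\infty$, relative freeness cannot be dropped at either extreme letter.

Both theorems are proved by cutting a singular surface along the preimage of $S$, or of the edge space, and counting the disks that result. The count takes the following form, with terminology from Section \ref{sec:prelim}.

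\begin{proposition}\label{prop:count}
Let $Q$ be a labelled surface, and let $2\le n\le\infty$. If every exceptional disk of $Q$ has at least $n$ corners of the same sign, then
\[
-\chi(Q)\ge\Big(1-\frac1n\Big)\deg(Q).
\]
\end{proposition}

The method of directing arcs by an ordering and counting changes of direction comes from work of Duncan and Howie \cite{DuncanHowie}, Helfer and Wise \cite{HelferWise}, and Louder and Wilton \cite{LouderWilton}. It was applied to free products by Chen and Lodha \cite{ChenLodha}. In the language of \cite{LouderWilton}, the function $s$ records a stacking of the sign sequence over a circle. Exceptional disks whose corners all have the same sign are the Scharlemann cycles of Dehn surgery theory; their use in reducing a surface, as in Corollary \ref{cor:zero}, is standard \cite{CGLS}. The shape of the inequality, including its constant, is due to Chen. Both Klyachko and Chen first treat words of a special form, and reach general words by enlarging the vertex group. We work in the given splitting throughout, which is why our hypotheses concern one annulus or one letter at a time.

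\subsection{Future directions}

The remaining case of Corollary \ref{cor:zero} can occur for a simple geometric reason: two turning arcs of the dual knot may be parallel in the complement of the capped surface. Tubing along one of them then gives a surface that compresses around the other. Examples \ref{ex:top} and \ref{ex:alg} show that the formal hypotheses (1) and (2) do not imply injectivity. A proof of Ni's conjecture along these lines would therefore have to use the drop in genus a second time.

In another direction, one could allow $[\partial S]=p\lambda$ with $p>1$. The boundary of the infinite cyclic cover then has $p$ components, and we do not know a substitute for $s$.

\subsection*{Organization}
In Section \ref{sec:prelim}, we discuss sign sequences and labelled surfaces. In Section \ref{sec:count}, we prove Proposition \ref{prop:count}. Theorem \ref{thm:main} and Corollary \ref{cor:zero} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:hnn} in Section \ref{sec:hnn}. Finally, in Section \ref{sec:rational}, we weaken the hypotheses for fillings at distance at least two.

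\section{Preliminaries}\label{sec:prelim}

\subsection{Sign sequences}

Fix signs $\eps_1,\dots,\eps_N$ with sum one, where $N\ge3$. Note that $N$ is odd. Since $s(N)=0$, we may regard $s$ as a function on $\Z/N$, and for every $i$ we have
\begin{equation}\label{eq:step}
s(i)-s(i-1)=1-N\eps_i.
\end{equation}
Define
\[
r(i)=\frac{s(i-1)+s(i)}2=s(i)+\frac{N\eps_i-1}2.
\]
Both $s$ and $r$ take integer values, and
\[
s(i)\equiv i,\qquad r(i)\equiv i+\frac{N-1}2\pmod N.
\]
Hence both are injective on $\Z/N$. In particular, $\alpha$ and $\beta$ are well-defined and distinct.

\begin{lemma}\label{lem:extreme}
The indices $\alpha$ and $\beta$ are turning.
\end{lemma}

\begin{proof}
By \eqref{eq:step}, $s(i)<s(i-1)$ exactly when $\eps_i=1$. Thus $(\eps_\alpha,\eps_{\alpha+1})=(1,-1)$ and $(\eps_\beta,\eps_{\beta+1})=(-1,1)$.
\end{proof}

\subsection{Labelled surfaces}

\begin{definition}\label{def:labelled}
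A \emph{labelled surface} is a compact, oriented surface $Q$ with the following data.
\begin{itemize}
\item Some boundary circles, including at least one in each component of $Q$, are \emph{labelled}. Each labelled circle has a covering map to $\R/N\Z$, of degree $\delta d$ with $\delta=\pm1$ and $d\ge1$. We call $\delta$ its \emph{sign} and $d$ its \emph{degree}.
\item There is a finite set of disjoint, properly embedded, co-oriented arcs, called \emph{edges}. Their endpoints are exactly the preimages of $\Z/N$. At an endpoint with label $i$, the co-orientation points in the direction of increasing label if and only if $\eps_i=1$.
\end{itemize}
The \emph{degree} $\deg(Q)$ is the sum of the degrees of the labelled circles.
\end{definition}

The endpoints of the edges divide the labelled circles into \emph{corners}. A corner that maps to $[j,j+1]$ has \emph{label} $j$. Its \emph{initial} and \emph{terminal} points are those labelled $j$ and $j+1$, respectively, regardless of the boundary orientation. Corners and endpoints inherit the sign of their circle.

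Cutting $Q$ along the edges gives the \emph{faces}. Each boundary component of a face is either an unlabelled circle of $Q$ or a \emph{cycle}, consisting alternately of corners and sides of edges. The boundary of a disk face is always a cycle, since every component of $Q$ has a labelled circle. A cycle is \emph{pure} if all of its corners have the same label.

\begin{definition}
A disk face is \emph{exceptional} if its boundary is pure with a turning label $j$, and either all of its corners have the same sign or $j\in\{\alpha,\beta\}$.
\end{definition}

The co-orientation of an edge agrees with the boundary orientation of $Q$ at exactly one end. Hence, if the ends have labels $i,i'$ and signs $\delta,\delta'$, we have the parity rule
\begin{equation}\label{eq:parity}
\delta\eps_i=-\delta'\eps_{i'}.
\end{equation}
An edge with $i=i'$ is called a \emph{tie}. By \eqref{eq:parity}, a tie joins circles of opposite signs.

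We now direct the edges. A tie points from its negative end to its positive end. Any other edge points toward the end with the larger value of $r$. We call the head of an edge \emph{high} and its tail \emph{low}.

\begin{lemma}\label{lem:monotone}
Fix a side of an edge $e$. Let $j$ and $j'$ be the labels of the corners on that side, at the low and high ends respectively. Then $s(j)\le s(j')$. If $e$ is a tie, then $j=j'$. If $e$ is not a tie and $j=j'$, then $j$ is turning, the two corners have the same sign, and the low and high ends of $e$ have labels $j$ and $j+1$.
\end{lemma}

\begin{proof}
Let $\sigma=\pm1$ indicate the chosen side, according to the co-orientation. At an endpoint with label $i$, the corner on that side has label $i$ if $\sigma\eps_i=1$, and label $i-1$ otherwise. This proves the assertion about ties. By \eqref{eq:step}, the value of $s$ on that corner is
\[
r(i)+\tfrac12\sigma\eps_i(1-N\eps_i)=r(i)+\tfrac12\sigma\eps_i-\tfrac12\sigma N.
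\]
Now suppose that the low and high ends have labels $i\ne i'$. Then
\[
s(j')-s(j)=r(i')-r(i)+\tfrac12\sigma(\eps_{i'}-\eps_i)\ge1-1=0.
\]
Equality requires $\sigma\eps_i=1$ and $\sigma\eps_{i'}=-1$. In that case $i=j$ and $i'=j'+1=j+1$, so $j$ is turning. The signs agree by \eqref{eq:parity}.
\end{proof}

\section{Counting disk faces}\label{sec:count}

Let $Q$ be a labelled surface. A corner is a \emph{peak} if both of its endpoints are high, and a \emph{valley} if both are low. It is \emph{rising} if its initial point is low and its terminal point is high, and \emph{falling} in the remaining case. We \emph{mark} the following corners:
\begin{itemize}
\item all rising corners;
\item all peaks with label $\alpha$;
\item all valleys with label $\beta$.
\end{itemize}

\begin{lemma}\label{lem:circle}
A labelled circle of degree $d$ has at least $d$ marked corners.
\end{lemma}

\begin{proof}
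Travel around the circle in the direction of increasing label. Consider the $d$ stretches that begin with a corner labelled $\alpha$ and end with the next corner labelled $\beta$. No two of them share a corner. Suppose that the first corner of a stretch is not a peak and that the last is not a valley. Then the first has a low endpoint and the last has a high endpoint. The low point precedes the high one, so there is a rising corner between them. Thus, every stretch contains a marked corner.
\end{proof}

As we traverse a cycle $z$, each edge is followed either forward or backward. Peaks are the transitions from forward to backward, and valleys are the opposite transitions. Hence $z$ has equally many peaks and valleys. Let $p(z)$ be their common number, let $p_\alpha(z)$ be the number of peaks labelled $\alpha$, and let $v_\beta(z)$ be the number of valleys labelled $\beta$. Define
\[
W(z)=p(z)-p_\alpha(z)-v_\beta(z).
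\]

\begin{lemma}\label{lem:cycle}
Every cycle satisfies $W(z)\ge0$. If $z$ bounds a disk face that is not exceptional, then $W(z)\ge1$.
\end{lemma}

\begin{proof}
First, suppose that $z$ is not pure. By Lemma \ref{lem:monotone}, an edge across which $s$ strictly increases is followed forward, and one across which it strictly decreases is followed backward. Edges of both kinds occur.

Consider a maximal run of consecutive corners of $z$ labelled $\alpha$. Since $s(\alpha)$ is the minimum of $s$, the run is entered backward and left forward. It therefore contains one more valley than peak. Deleting the edges inside the run leaves a single valley. Similarly, a maximal run of corners labelled $\beta$ contains one more peak than valley, and deleting its internal edges leaves a single peak.

After making all of these deletions, we have a cyclic sequence of forward and backward edges with exactly $p(z)-p_\alpha(z)-v_\beta(z)$ peaks. No edge across which $s$ changes has been deleted, so both directions still occur. Hence $W(z)\ge1$.

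Next, suppose that $z$ is pure with label $j$. If $j\in\{\alpha,\beta\}$, then $W(z)=0$, and a disk bounded by $z$ is exceptional. Otherwise, $W(z)=p(z)\ge0$. By Lemma \ref{lem:monotone} and \eqref{eq:parity}, the sign of the corners changes exactly at the ties. If there is a tie, the sign must change in both directions as we go around $z$. Thus one tie is followed forward and another backward, and $p(z)\ge1$. If there is no tie, then $j$ is turning and all signs agree, so a disk bounded by $z$ is exceptional.
\end{proof}

\begin{lemma}\label{lem:exceptional}
An exceptional disk with $k_+$ positive and $k_-$ negative corners has at least $\max\{k_+,k_-\}$ marked corners.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:monotone}, the initial point of each corner is low and its terminal point is high, except possibly where it meets a tie. The positive end of a tie is high and the negative end is low. Thus, every positive corner is rising or a peak, and every negative corner is rising or a valley.

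If all signs agree, there are no ties, and every corner is rising. Otherwise, the label is $\alpha$ or $\beta$. Let $p$ be the common number of peaks and valleys, so that $p\le\min\{k_+,k_-\}$. The unmarked corners are the valleys if the label is $\alpha$, and the peaks if it is $\beta$. In either case, there are $k_++k_--p\ge\max\{k_+,k_-\}$ marked corners.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Let $E$, $R$, and $X$ be the numbers of edges, rising corners, and marked corners. There are $2E$ corners in all. Each labelled circle has equally many rising and falling corners, and each cycle has equally many peaks and valleys. The total number of peaks is therefore $E-R$, and so
\[
\sum_zW(z)=E-X.
\]
By Lemma \ref{lem:cycle}, there are at most $E-X$ disk faces that are not exceptional. By Lemma \ref{lem:exceptional} and the hypothesis, there are at most $X/n$ exceptional ones. Every other face has nonpositive Euler characteristic. Hence
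\[
\chi(Q)=\sum_{\text{faces }F}\chi(F)-E\le(E-X)+\frac Xn-E=-\Big(1-\frac1n\Big)X.
\]
Finally, $X\ge\deg(Q)$ by Lemma \ref{lem:circle}.
\end{proof}

\section{Proof of the filling theorem}\label{sec:proof}

We return to the notation of Theorem \ref{thm:main}. A path in $S$ with endpoints on $\partial S$ is \emph{essential} if it is not homotopic in $S$, rel endpoints, into $\partial S$.

\begin{lemma}\label{lem:planar}
Assume that each component of $S$ is $\pi_1$-injective in $M$, and let $\mu\ne\lambda$. Suppose that some component of $M_S$ is not $\pi_1$-injective in $M(\mu)$. Then for some $k\ge1$, there are a labelled surface $Q$ and a map $f\colon Q\to M$ such that:
\begin{enumerate}
\item $\chi(Q)=1-k$ and $\deg(Q)=k\,\Delta(\mu,\lambda)$;
\item edges map to $S$, and corners labelled $j$ map to spanning arcs of $A_j$;
\item the restriction of $f$ to each disk face factors through $M_S$;
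\item every tie maps to an essential path in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a loop $\gamma$ in the interior of $M_S$ that is nontrivial in $M_S$ but null-homotopic in $M(\mu)$. Cutting along $S$ expresses $\pi_1(M)$ as the fundamental group of a graph of groups with injective edge maps. Hence $\gamma$ is nontrivial in $M$.

Make a null-homotopy of $\gamma$ transverse to the core of the filling solid torus, and remove small disks about the intersection points. This gives a connected planar surface $Q$ and a map $f\colon Q\to M$. One boundary circle maps to $\gamma$, and each of the other $k$ circles maps homeomorphically to a curve of slope $\mu$ in $T$. Choose such a map with $k$ minimal. Since $\gamma$ is nontrivial in $M$, we have $k\ge1$.

We may assume that the $k$ curves meet $\partial S$ minimally and that $f$ is transverse to $S$. Suppose that a circle of $f^{-1}(S)$ bounds a disk in $Q$. Its image is null-homotopic in $M$, hence in $S$. We may redefine $f$ on that disk to map into $S$ and then push it off, reducing the number of components of $f^{-1}(S)$. Thus, we may assume that there is no such circle.

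Take the edges to be the arc components of $f^{-1}(S)$, co-oriented by pulling back the co-orientation of $S$. Each of the $k$ circles passes through the curves of $\partial S$ in cyclic order, or its reverse, $\Delta(\mu,\lambda)$ times. This gives a labelling for which (1) and (2) hold. A disk face contains no circle of $f^{-1}(S)$, which gives (3).

Finally, let $e$ be a tie. It joins circles $B$ and $B'$ of opposite signs, so $B\ne B'$ and their images have opposite classes in $H_1(T)$. If $f|_e$ is not essential, then the frontier of a regular neighborhood of $B\cup e\cup B'$ maps to a loop that is homotopic in $M$ to a null-homologous loop in $T$. This loop is null-homotopic, as $\pi_1(T)$ is abelian. Replacing the neighborhood by a disk reduces $k$ by two, contrary to minimality. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that injectivity fails, and take $Q$ and $f$ from Lemma \ref{lem:planar}. We claim that $Q$ has no exceptional disks. The boundary of such a disk, with label $j$, maps to a loop $z$ in $S_j$ that is null-homotopic in $M_S$.

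If all of the corners have the same sign, then $z$ crosses $A_j$ at least once and always in the same direction. Thus $z$ is coherent, contradicting hypothesis (2).

Otherwise, $j\in\{\alpha,\beta\}$. The core of $A_j$ splits $\pi_1(S_j)$ as an amalgamated product or HNN extension over $\Z$. The edge maps are injective because $S$ has no disk components. The loop $z$ consists alternately of crossings of $A_j$ and paths in $S$. Two consecutive crossings run in opposite directions exactly when the path between them returns to the boundary curve where it began, that is, when it is the image of a tie. Such paths are essential by Lemma \ref{lem:planar}. Hence $z$ is a cyclically reduced loop of positive length in this splitting, and it is nontrivial in $\pi_1(S_j)$ by the normal form theorem. This contradicts hypothesis (3).

We may therefore apply Proposition \ref{prop:count} with $n=\infty$ to obtain
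\[
k-1=-\chi(Q)\ge k\,\Delta(\mu,\lambda)\ge k,
\]
which is impossible.

Each component of $S$ is $\pi_1$-injective in $M_S$, and hence in $M(\mu)$. In particular, $\lambda$ has infinite order in $\pi_1(M(\mu))$. Since $\lambda$ is homotopic to a power of the core, so does the core.
\end{proof}

For the corollary, we use the loop theorem in the following form \cite[Theorem 4.2]{Hempel}. Let $F$ be a connected surface in the boundary of a $3$-manifold $X$, and let $L$ be a normal subgroup of $\pi_1(F)$ that does not contain the kernel of $\pi_1(F)\to\pi_1(X)$. Then there is a properly embedded disk in $X$ whose boundary lies in $F$ and represents a class outside $L$.

\begin{proof}[Proof of Corollary \ref{cor:zero}]
Arrange for the given closed surface to meet the surgery solid torus in meridian disks. Its intersection with the exterior $M$ of $K$ is a spanning surface of genus less than $g(K)$, so $S$ exists. It is not a Seifert surface, and hence $N\ge3$.

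Since $Y$ is a rational homology sphere, $H_2(M,T)\cong\Z$, generated by a Seifert surface. A connected, oriented, properly embedded surface represents either zero or a primitive class. Thus, if $S$ were compressible, some component of the compressed surface would again be a spanning surface. It would have either fewer boundary curves and no greater genus, or the same boundary and smaller genus. Both are excluded, so hypothesis (1) of Theorem \ref{thm:main} holds.

Suppose that hypothesis (2) fails for $j$. Apply the loop theorem to $S_j$, taking $L$ to be the kernel of the intersection number with the core of $A_j$. We obtain an embedded disk whose boundary is coherent, and hence nonseparating in $S_j$. The surface $S_j$ has genus $g(S)+1$ and $N-2$ boundary curves. Pushing it into $M$ and compressing along this disk gives a spanning surface of genus $g(S)$ with $N-2$ boundary curves, a contradiction. So (2) holds.

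If (3) also holds, then $K$ has infinite order by Theorem \ref{thm:main}, applied to the meridian. Otherwise, $S_\alpha$ or $S_\beta$ compresses by the loop theorem, and the compressing curve is not coherent by (2).
\end{proof}

\section{HNN extensions}\label{sec:hnn}

We recall the definitions from \cite[Section 2]{Chen}. A \emph{$w$-admissible surface} is a map from a compact, oriented surface $Q$ to a $K(H,1)$ under which each boundary circle represents either a conjugate of an element of $G$, or a conjugate of $w^d$ for some $d\ne0$. Every component must have a circle of the second kind. The degree $\deg(Q)$ is the sum of $|d|$ over those circles.

The surface is \emph{boundary-compressible} if it contains a pair of pants, two of whose boundary circles lie in $\partial Q$ and represent $w^d$ and $w^{-d'}$ with $d,d'>0$, and whose third boundary circle represents $w^{d'-d}$, all up to conjugacy. Otherwise, it is \emph{boundary-incompressible}.

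\begin{proof}[Proof of Theorem \ref{thm:hnn}]
Let $X_G$ and $X_C$ be based Eilenberg--MacLane spaces for $G$ and $C$. Form a $K(H,1)$ by attaching the two ends of $X_C\times[-1,1]$ to $X_G$ using the inclusion and $\theta$. Represent $w$ by the loop that follows the basepoint interval for each $t^{\eps_j}$ and a based loop in $X_G$ for each $a_j$.

After a homotopy, each boundary circle of the first kind maps to $X_G$, each circle of the second kind covers the chosen loop, and the map is transverse to $X_C\times\{0\}$. Since $C$ injects into $H$, we can remove circles in the preimage of $X_C\times\{0\}$ that bound disks, as in Lemma \ref{lem:planar}. This does not change the induced maps on fundamental groups. The arcs in the preimage now make $Q$ a labelled surface, and the two notions of degree agree.

Each edge maps to a based loop in $X_C$ and so determines an element of $C$. For a tie, this element is nontrivial. Otherwise, a regular neighborhood of the tie and the two circles it joins would be a boundary compression.

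Reading around an exceptional disk with label $j$ therefore gives a relation \eqref{eq:relation} in $G$, with $a=a_j$ and $c_i\in C_j$. The exponents are the signs of the corners, and $c_i\ne1$ at every change of sign. If all signs agree, there are at least $n$ corners because $a_j$ is $n$-RTF; if they are negative, we first invert the relation. If $j\in\{\alpha,\beta\}$, at least $n$ corners have the same sign because $a_j$ is $n$-RF. Proposition \ref{prop:count} gives the inequality.

For the last assertion, suppose that a nontrivial element of $G$ is a product of $k$ conjugates of $w^{\pm m}$, with $k$ minimal. Then $k\ge1$, since $G$ embeds in $H$. The product gives a planar $w$-admissible surface with Euler characteristic $1-k$ and degree $km$. A boundary compression would reduce $k$ by two, so this surface is boundary-incompressible. Thus $k-1\ge km(1-1/n)\ge k$, a contradiction.
\end{proof}

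\begin{example}\label{ex:alg}
Let $G=\langle a,b,c\mid[a,c]=1\rangle$, let $C=C'=\langle c\rangle$, and let $\theta$ be the identity. Take $w=tat^{-1}bt$. The values of $s$ are $-2,2,0$, so the extreme letters are $a$ and $b$. The element $b$ is $\infty$-RF over $C$, since it generates a free factor complementary to $\langle a,c\rangle$. The element $a$ is $\infty$-RTF over $C$, as one sees from its exponent sum.

In $H/\nc{w}$, however, $b$ is a word in $a$ and $t$, both of which commute with $c$. Hence the nontrivial element $[b,c]\in G$ dies. Interchanging $a$ and $b$ in the presentation of $G$ gives the corresponding example for the other extreme letter.
\end{example}

\section{Fillings at distance at least two}\label{sec:rational}

When $\Delta(\mu,\lambda)\ge2$, it is enough to apply Proposition \ref{prop:count} with $n=2$. We then need to exclude only monogons and certain bigons.

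For turning $j$, an \emph{essential rectangle at $A_j$} is a map of a rectangle into $M_S$ with the following properties. Two opposite sides map to spanning arcs of $A_j$, traversed in opposite directions as we go around the boundary. The other two sides map to essential paths in the adjacent copy of $S$.

\begin{theorem}\label{thm:rational}
Let $S$ be as in Section \ref{sec:intro}, with $\pi_1$-injective components. Suppose that no essential path in $S$ is homotopic in $M$, rel endpoints, into $T$, and that there is no essential rectangle at $A_\alpha$ or $A_\beta$. Then each component of $M_S$ is $\pi_1$-injective in $M(\mu)$ whenever $\Delta(\mu,\lambda)\ge2$.
\end{theorem}

\begin{proof}
Suppose not, and take $Q$ from Lemma \ref{lem:planar}. Consider an exceptional disk with at most one corner of each sign. If it has a single corner, its edge joins two distinct curves of $\partial S$ and is therefore essential. The disk gives a homotopy of this path into $T$, which is excluded. If it has two corners, their signs are opposite. Then its label is $\alpha$ or $\beta$ and both of its edges are ties, so it is an essential rectangle. This is also excluded.

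Proposition \ref{prop:count} with $n=2$ now gives $k-1\ge k\,\Delta(\mu,\lambda)/2\ge k$, a contradiction.
\end{proof}

\begin{corollary}
Let $S$ be as in Section \ref{sec:intro}. Suppose that the interior of $M$ is a finite-volume hyperbolic manifold in which $S$ is totally geodesic. Then each component of $M_S$ is $\pi_1$-injective in $M(\mu)$ whenever $\Delta(\mu,\lambda)\ge2$.
\end{corollary}

\begin{proof}
The surface $S$ is $\pi_1$-injective, and its lifts to $\mathbb H^3$ are disjoint geodesic planes. Identify $M$ with the complement of a small cusp neighborhood. Each lift of $S$ then meets each boundary horosphere in at most one line, and does so only when the center of the horosphere is an ideal point of the plane. The ends of a lifted essential path therefore lie on different horospheres, so the path is not homotopic into $T$.

An essential rectangle would lift to one with two sides on distinct planes and two sides on distinct horospheres. The centers of both horospheres would be ideal points of both planes. The planes would then share a geodesic, which is impossible. Theorem \ref{thm:rational} applies.
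\end{proof}

\end{document}
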